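# Quasi-periodic solutions of elliptic difference Painlevé equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each translation of the $E_8$ lattice defines an elliptic difference Painlevé equation. The Riccati solutions of these equations exist only under a constraint on the parameters. In this paper, we construct special solutions that need no such constraint. If the step is real and irrational, then for generic parameters there are eight or nine holomorphic quasi-periodic solutions, common to all translations. No Diophantine or smallness condition is required. For the remaining parameters, we show that every equation with such a step has either Riccati solutions or quasi-periodic ones.

## 1. Introduction

Elliptic difference Painlevé equations stand at the top of Sakai's classification [18]. There is one for each nonzero vector $v$ of the $E_8$ lattice. Its coefficients are elliptic functions, with periods $1$ and $\tau$, of parameters $c\in\mathbb C^8$, and the time evolution replaces $c$ by $c+qv$. We call $q$ the *step*. Sakai's equation has $|v|^2=2$. The equation of Joshi and Nakazono [6] has $|v|^2=4$, and the Ramani–Carstea–Grammaticos (RCG) equation [17] is a projective reduction of it.

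In their review [7, Lemma 6.1], Joshi and Nakazono found special solutions of the RCG equation at the parameter value $\gamma_{\rm o}={\rm i}K'/2$. These are one-parameter families governed by a Riccati equation, and the four isolated solutions
$$x_n=\pm(-1)^nk^{-1/2},\qquad y_n=\pm(-1)^nk^{-1/2}.$$
The Riccati solutions need a nodal curve in the initial value space, and so a relation among the parameters. Substitution shows that the isolated solutions persist for all $\gamma_{\rm o}$, but they reflect the symmetric position of the base points of the RCG equation.

We show that isolated solutions with regular behaviour exist without any symmetry. Let $q$ be real and irrational.

1. If $c$ lies off a locally finite union of real hyperplanes, there are eight or nine distinct solutions, holomorphic in $c$ and quasi-periodic in time. They solve the equations for all $v$ at once, and explicit linear inequalities give their number (Theorem 6.3).
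2. For arbitrary $c$ and $v$, either the equation has Riccati solutions, or it has a holomorphic quasi-periodic solution on every strip between consecutive singular lines (Theorem 6.4). This includes the RCG equation.

For a rational step, the equation preserves an elliptic fibration, and the nodes of its singular fibres form periodic solutions. We prove that eight or nine of the twelve nodes converge when the step tends to an irrational number. The limits are the critical points of a pluriharmonic first integral.

### 1.1. Background

The Riccati solutions of Sakai's equation are expressed by elliptic hypergeometric functions [10, 11]. For generic parameters, the closest precedents of our result are the solutions at a fixed singular point found by Kaneko [12] for the sixth Painlevé equation and by Ohyama [14] for its $q$-analogue. The elliptic equation has no such point to expand about. Moreover, a real step corresponds to a multiplier on the unit circle, where series solutions meet small divisors [5].

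Our Lax matrix is a form of the symmetric elliptic difference equations studied in [13, 15, 16]. Traces of products of Lax matrices at roots of unity were used as first integrals by Joshi and Roffelsen [8]. In finite characteristic, they also related singular points of fibres to special solutions [9]. Our analytic input is a continuity theorem of Avila, Jitomirskaya and Sadel [1].

Near the anticanonical curve, a pluriharmonic function with logarithmic growth is known to exist. This is due to Brunella [2] for Diophantine steps, and to Chen, Filip, Sun, Tosatti and Zhang [4] for all steps. Such a function has no critical points close to that curve. We construct one down to an explicit level inside the surface, and determine all its critical points there.

### 1.2. Outline of the paper

In §2, we describe the initial value space and its parameters. In §3, we attach a Lax matrix to each of its points. The first integral for a rational step is constructed in §4, and its singular fibres are located in §5. In §6, we pass to irrational steps and obtain the special solutions.

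## 2. The $E_8^{(1)}$-lattice and the initial value space

In this section, we fix notation and recall the geometry that we need.

Let $\operatorname{Im}\tau>0$, $\Lambda=\mathbb Z+\tau\mathbb Z$ and $p=e^{2\pi{\rm i}\tau}$, and put
$$\theta(z;p)=\prod_{n\ge0}(1-p^nz)(1-p^{n+1}/z).$$
Denote by $\Theta_n(k)$ the $n$-dimensional space of holomorphic functions on $\mathbb C^*$ with $f(pz)=kz^{-n}f(z)$. For $c\in\mathbb C^8$ and a step $q$, set
$$C_i=e^{2\pi{\rm i}c_i},\qquad Q=e^{2\pi{\rm i}q},\qquad \kappa=e^{\pi{\rm i}(c_1+\dots+c_8+q-5\tau)}.$$
We call $c$ *admissible* if the $C_i$ are distinct modulo $p^{\mathbb Z}$ and $\kappa\notin p^{\mathbb Z}$.

Identify $\mathbb P^1\times\mathbb P^1$ with $\mathbb P\Theta_2(p^{-1})\times\mathbb P\Theta_2(\kappa)$. For admissible $c$, the pairs $([\ell],[a])$ with a common zero form a smooth biquadratic curve $D_0\cong\mathbb C^*/p^{\mathbb Z}$. The initial value space $X_c$ is the blow-up at the eight points where the common zero is $C_i$. Let $\mathcal E_i$ be the exceptional curves, $D$ the strict transform of $D_0$, and $\delta$ the class of $D$. These are the surfaces of [7, §3] in multiplicative notation.

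The lattice $E_8$ consists of the vectors in $\mathbb Z^8\cup(\mathbb Z+\frac12)^8$ with even coordinate sum. Its integer vectors form the sublattice $D_8$. For a root $\alpha\in E_8$, put $\nu_\alpha=0$ if $\alpha\in D_8$ and $\nu_\alpha=\frac12$ otherwise, and let
$$\chi_\alpha(c)=\alpha\cdot c+\nu_\alpha(q+\tau).$$
The class $\delta$ restricts to $D$ as $q\in\mathbb C/\Lambda$. The roots of $\delta^\perp\subset{\rm Pic}(X_c)$ restrict as $\chi_\alpha(c)+nq$, $n\in\mathbb Z$. We call $c$ *regular* if $\chi_\alpha(c)\notin\Lambda+\mathbb Zq$ for all $\alpha$. Regular parameters are admissible. We use the following standard facts [18, 11, 3].

- **(S1)** The surface $X_c$ has no nodal curve exactly when $c$ is regular. In that case no root is effective. If also $q$ is irrational, then $X_c\setminus D$ contains no compact curve.
- **(S2)** For regular $c$, each element of $W(E_8^{(1)})$ gives an isomorphism of $X_c$ onto a surface of the same family. It preserves $D$ and is holomorphic in $(c,q)$ nearby. The translation by $v\in E_8$ gives the elliptic Painlevé map $T_v:X_c\to X_{c+qv}$.
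- **(S3)** If $q$ is rational with denominator $N$, then $|ND|$ is an elliptic pencil, with no multiple fibre other than $ND$.

From now on $q$ is real, and $y=\operatorname{Im}c/\operatorname{Im}\tau\in\mathbb R^8$. The hyperplanes $\alpha\cdot y+\nu_\alpha\in\mathbb Z$ are called *walls*. Off the walls, $c$ is regular for every real $q$.

The surfaces $X_c$ and $X_{c+\tau v}$ are isomorphic for $v\in E_8$. Together with (S2), this realises the reflection in every wall. Hence any regular $c$ can be moved so that $y$ lies in the closure of the alcove
$$\mathcal A=\{\,|y_1|<y_2<\dots<y_8,\quad y_1+\dots+y_8<1\,\}.$$
This only permutes the translations $T_v$. On $\overline{\mathcal A}$ we define
$$\beta=\tfrac12\Big(1-\sum y_i\Big),\quad m=\max(0,-y_1),\quad s_0=\max\Big(0,\frac{m-\beta}3\Big),\quad s_*=\min\big(\tfrac12,1-y_8\big),$$
and the *levels*
$$\gamma_0=\beta+s_0,\qquad \gamma_i=\beta+|y_i|\quad(1\le i\le8),\qquad\gamma_9=m. \tag{2.1}$$

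For $y\in\mathcal A$, the inequality $\gamma_i>\gamma_0$ always holds for $2\le i\le8$. It holds for $i=1$ if and only if $y_1\ne0$, and for $i=9$ if and only if $y_1<-\beta$. The levels above $\gamma_0$ are distinct.

Only two points of $\overline{\mathcal A}$ violate $0<y_8<1$, and both are vertices. At all other points $s_0<s_*$ and $\gamma_8>\gamma_0$.

## 3. A Lax matrix on the initial value space

In this section, we construct a $2\times2$ matrix for each point $x\in X_c$, where $c$ is admissible.

Put $z'=1/(Qz)$ and
$$d(z)=z\prod_{i=1}^8\theta(C_i/z;p)\in\Theta_8\big(\kappa^2/(p^2Q)\big).$$
Elements of $\Theta_2(1/p)$ are invariant under $z\mapsto1/z$, and those of $\Theta_2(1/(pQ))$ under $z\mapsto z'$.

Locally on $X_c$, choose holomorphic representatives $\ell,a$ of the image of $x$ in $\mathbb P^1\times\mathbb P^1$. Complete $a$ to a basis $a,\tilde a$ of $\Theta_2(\kappa)$, and put $b=\tilde a\ell$. Let $s_D$ be a local equation of $D$.

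**Lemma 3.1.** *Locally, there are $e\in\Theta_4(\kappa/(pQ))$ and $f\in\Theta_6(\kappa/(p^2Q))$ with $af-be=d$, such that $s_De$ and $s_Df$ are holomorphic in $(x,c,q)$. For $x\in D$, the function $\rho=s_De/a$ has exactly one pole modulo $p^{\mathbb Z}$, and it is simple.*

*Proof.* Let $\mathcal O_a$ be the two-dimensional algebra of functions on the divisor of $a$ in $\mathbb C^*/p^{\mathbb Z}$. Using local trivialisations, we regard $b$ and $d$ as elements of $\mathcal O_a$. Each space $\Theta_4(k)$ maps onto $\mathcal O_a$. So it is enough to solve $-be=d$ in $\mathcal O_a$, lift $e$, and put $f=(d+be)/a$.

Let $\bar b=\operatorname{tr}b-b$, so that $b\bar b$ is the norm of $b$. Since $\tilde a$ is a unit of $\mathcal O_a$, this norm is a local equation of $D_0$. On $X_c$ it equals $s_Ds_{\mathcal E}$, where $s_{\mathcal E}$ is a local equation of $\sum\mathcal E_i$. Thus
$$e=-\bar b\,d/(s_Ds_{\mathcal E}).$$

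Consider a point of $D_0$ with common zero $w$. We have $b\neq0$ in $\mathcal O_a$, because $\kappa\notin p^{\mathbb Z}$. So $b$ spans the maximal ideal $\mathfrak m$ of $w$. It follows that $\bar b\ne0$, $\bar b\,\mathfrak m=0$ and $\bar b\,d=d(w)\bar b$.

This last element vanishes at the base points, so $\bar b\,d/s_{\mathcal E}$ is holomorphic on $X_c$. Along $D$, the functions $d(w)$ and $s_{\mathcal E}$ have the same simple zeros. Hence $s_De$ is a nonzero element of $\mathcal O_a$ annihilated by $\mathfrak m$, which gives the statement about $\rho$. ∎

Writing $\operatorname{adj}$ for the adjugate, we define
$$B(z)=\begin{pmatrix}a&b\\e&f\end{pmatrix},\qquad A(z)=\operatorname{adj}B(z')\,B(z).$$

Two local choices are related by $(a^*,b^*)=(a,b)J(z)^{-1}$. Here $J$ is upper triangular, with diagonal independent of $z$ and corner entry in $\Theta_2(1/p)$. Off $D\cup\bigcup\mathcal E_i$, the functions $a,b$ have no common zero. Therefore $B^*=J'BJ^{-1}$, where $J'$ is lower triangular, with diagonal $(1,\det J)$ and corner entry in $\Theta_2(1/(pQ))$. This relation extends across $\mathcal E_i\setminus D$ by continuity, and gives
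$$A^*(z)=J(Qz)A(z)J(z)^{-1}.$$

So the $J(z)$ are transition matrices of a rank two bundle $\mathcal V_z=\mathcal V_{1/z}$ on $X_c\setminus D$, whose determinant is independent of $z$. We have homomorphisms
$$A(z):\mathcal V_z\to\mathcal V_{Qz},\qquad (a(z),b(z)):\mathcal V_z\to\mathcal O.$$

The entries of $B$ satisfy
$$B(pz)=\kappa z^{-2}\operatorname{diag}\Big(1,\frac1{pQz^2}\Big)B(z)\operatorname{diag}\Big(1,\frac1{pz^2}\Big). \tag{3.1}$$
Let $g(z)=\operatorname{diag}(p^{-1}z^{-2},1)$, which is an isomorphism $\mathcal V_z\to\mathcal V_{pz}$. Then
$$A(z')=\operatorname{adj}A(z),\qquad A(pz)=p^{-4}Q^{-3}z^{-8}\,g(Qz)A(z)g(z)^{-1}. \tag{3.2}$$

For real $s$, define the normalised Lyapunov exponent
$$L_s(A)=\frac1{\log|p|^{-1}}\lim_{n\to\infty}\frac1n\int_0^1\log\big\|A(Q^{n-1}z)\cdots A(z)\big\|\,d\varphi,\qquad z=|p|^se^{2\pi{\rm i}\varphi}.$$
It does not depend on the local choices. We use the following result.

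**Continuity theorem** ([1, Theorem 1.5]). *The Lyapunov exponent, with values in $[-\infty,\infty)$, is jointly continuous in the frequency $q\in\mathbb R$ and the analytic matrix function at every point where $q$ is irrational. The matrices need not be invertible.*

**Lemma 3.2.** *The matrix $\tilde A=s_DA$ is holomorphic across $D$, and $L_s(\tilde A)$ is finite at every point of $X_c$. If $Q^N=1$ and $x\in D$, then $\operatorname{tr}\tilde A(Q^{N-1}z)\cdots\tilde A(z)\not\equiv0$.*

*Proof.* We have $\tilde A(z)=\operatorname{adj}\tilde B(z')\tilde B(z)$, where $\tilde B=\operatorname{diag}(1,s_D)B$ is holomorphic. Off $D$, the exponent is finite because $\det\tilde A\not\equiv0$.

On $D$ we have $\tilde B=(1,\rho)^T(a,b)$, and so
$$\tilde A(z)=\big(\rho(z)-\rho(z')\big)\begin{pmatrix}-b(z')\\a(z')\end{pmatrix}\big(a(z),\,b(z)\big).$$
In a product of such matrices, consecutive factors pair to give
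$$a(z')b(1/z')-a(1/z')b(z').$$
This is not identically zero, since $\ell$ is invariant under $z\mapsto1/z$ and $\tilde a/a$ is not.

Also $\rho(z)\not\equiv\rho(z')$. Indeed, an invariant section has an even number of poles, and $\rho$ has one. Both remaining claims follow, because the logarithm of the modulus of a nonzero meromorphic function is integrable on circles. ∎

## 4. The first integral for a rational step

In this section, $q$ is rational with odd denominator $N$. We compute the trace of
$$M(z)=A(Q^{N-1}z)\cdots A(Qz)A(z).$$

Put $Z=z^N$, $P=p^N$, $\Gamma_i=C_i^N$, $K=\kappa^N$ and $Z_0=e^{\pi{\rm i}N\tau}$. Let $(P;P)=\prod_{n\ge1}(1-P^n)$, and define
$$\Delta(Z)=\prod_{j=0}^{N-1}d(Q^jz)=Z\prod_{i=1}^8\theta(\Gamma_i/Z;P),$$
$$S(Z)=\frac{\theta(Z^2;P)^2}{Z^2(P;P)^4},\qquad \varrho(Z)=\sum_{n\in\mathbb Z}\frac{P^nZ}{(1-P^nZ)^2}.$$
For the four half periods $\omega=\pm1,\pm Z_0$, put
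$$r_{\pm1}=\frac{\Delta(\pm1)}2,\qquad r_{\pm Z_0}=\frac{\Delta(\pm Z_0)}{2K}.$$
Finally, set
$$V(Z)=\sum_\omega r_\omega\,\varrho(Z/\omega),\qquad W(Z)^2=\frac{4\Delta(Z)\Delta(1/Z)}{S(Z)^2}.$$

**Lemma 4.1.** *There is a holomorphic function $I_N$ on $X_c\setminus D$, with a pole of order $N$ along $D$, such that*
$$\operatorname{tr}M=S\cdot\big(I_N(x)+V\big),\qquad\det M=\tfrac14S^2W^2. \tag{4.1}$$

*Proof.* The formula for the determinant follows from $\det B=d$. The trace is independent of the local choices and invariant under $z\mapsto Qz$, so it is a function of $Z$.

By (3.2), $M(1/z)=\operatorname{adj}M(z)$, and the trace is multiplied by $P^{-4}Z^{-8}$ under $Z\mapsto PZ$. The function $S$ has the same multiplier and is invariant under $Z\mapsto1/Z$. Hence $\operatorname{tr}M/S$ is an even elliptic function on $\mathbb C^*/P^{\mathbb Z}$, with at most double poles at the half periods.

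For $z=\pm1$, the points $z_j=Q^jz$ satisfy $z_j'=z_{N-1-j}$. Cancelling $B\operatorname{adj}B=d$ from the middle of the product outwards gives $M(\pm1)=\Delta(\pm1)\,{\rm Id}$.

For $z=\pm e^{\pi{\rm i}\tau}$, we use $\hat B(z)=\operatorname{diag}(1,z)B(z)\operatorname{diag}(1,z)$. By (3.1),
$$\operatorname{adj}\hat B(pz')\,\hat B(z)=\kappa Q^2z^4\operatorname{diag}(Qz,1)A(z)\operatorname{diag}(z,1)^{-1}.$$
Now $pz_j'=z_{N-1-j}$ and $\det\hat B=z^2d$. The same cancellation gives $KZ^4M=Z^2\Delta(Z)\,{\rm Id}$ at $Z=\pm Z_0$.

Near $Z=\omega$, we have $S\sim4(1-Z/\omega)^2$ if $\omega=\pm1$, and $S\sim4P^{-1}(1-Z/\omega)^2$ if $\omega=\pm Z_0$. So $\operatorname{tr}M/S$ has the same polar parts as $V$, and the difference $I_N$ is independent of $Z$. Its pole along $D$ has order $N$ by Lemma 3.2. ∎

By (S3), $I_N:X_c\to\mathbb P^1$ is the elliptic fibration defined by $|ND|$.

## 5. Singular fibres for large denominators

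In this section, we locate the critical values of $I_N$ as $N\to\infty$. Put $\varepsilon=|P|$. All estimates are uniform for $c$ and $s$ in compact subsets of the stated ranges.

Let $y\in\overline{\mathcal A}$ with $0<y_8<1$. We have $|K|=\varepsilon^{-2-\beta}$, and $\theta(w;P)=O(\max(1,|w|))$ for $\varepsilon\le|w|\le\varepsilon^{-1}$. Hence
$$r_{\pm1}=O(\varepsilon^{-m}),\qquad r_{\pm Z_0}=O(\varepsilon^{s_*-1-\beta}).$$

We also need two differences of these coefficients. The triple product identity gives
$$(P;P)^8\Big(\prod_i\theta(w_i;P)+\prod_i\theta(-w_i;P)\Big)=2\sum_{n\in D_8}\prod_iP^{n_i(n_i-1)/2}w_i^{n_i}.$$
Write $\mathbf 1=(1,\dots,1)$. For $w_i=\Gamma_i$, the largest terms are those with $n$ nearest to $\frac12\mathbf 1-y$. For $w_i=\Gamma_i/Z_0$, they are those with $\mathbf 1-n$ nearest to $y$.

The origin is a nearest point of $D_8$ to a vector $u$ if $|u_i|+|u_j|\le1$ for all $i\ne j$. It is the only one if these inequalities are strict. They hold for $u=\frac12\mathbf 1-y$ and for $u=y$, and strictly so when $y\in\mathcal A$. Since $\prod\Gamma_i=K^2P^5$, we obtain
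$$r_1-r_{-1}=O(1),\qquad R:=\frac{Z_0(r_{Z_0}-r_{-Z_0})}{1-P}=O(\varepsilon^{-\beta}).$$
For $y\in\mathcal A$ we get, more precisely, $R=KP^2(1+o(1))$, so that $|R|\asymp\varepsilon^{-\beta}$.

Put $\xi=Z+1/Z$, and use the expansion
$$\varrho(Z/Z_0)=\sum_{n\ge1}\frac{nZ_0^n(Z^n+Z^{-n})}{1-P^n}.$$
For $|Z|=\varepsilon^s$ and $0\le s<s_*$, this gives
$$V=\frac{(r_1-r_{-1})\xi+2(r_1+r_{-1})}{\xi^2-4}+R\xi+O(\varepsilon^{s_*-2s-\beta}), \tag{5.1}$$
with an error that is holomorphic in $\xi$.

**Lemma 5.1.** *Let $|Z|=\varepsilon^s$ with $s_0<s<s_*$. Then $|S|\asymp\varepsilon^{-2s}$ and $|V|+|W|=O(\varepsilon^{-\beta-s})$. If $y\in\mathcal A$, then $V=RZ^{-1}(1+o(1))$ and $W=o(V)$.*

*Proof.* The estimate for $S$ is immediate. The first term of (5.1) is $O(\varepsilon^s+\varepsilon^{2s-m})$. This is $o(\varepsilon^{-\beta-s})$ because $s>s_0$, which proves the claims about $V$.

The bound on $\theta$ gives $W=O(\varepsilon^{-\beta-s+\phi(s)})$, where
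$$\phi(s)=\beta+3s-\frac12\sum_{i=1}^8\big(\max(s,|y_i|)-y_i\big).$$
This function is concave, equals $\beta-m+3s$ on $[0,|y_1|]$, and vanishes at $s_*$. So $\phi\ge0$ on $[s_0,s_*]$. If $y\in\mathcal A$, then $\phi(|y_1|)>0$, and hence $\phi>0$ on $(s_0,s_*)$. ∎

We call $y\in\mathcal A$ *generic* if $y_1\notin\{0,-\beta\}$ and $y_8\ne\frac12$. We assume this for the rest of the section.

Both $V$ and $W^2$ are rational functions on the projective line $(\mathbb C^*/P^{\mathbb Z})/(Z\sim1/Z)$. Let $\Sigma$ be the double cover of this line on which $W$ is single-valued. It is branched at the eight points $\Gamma_i$, so it has genus three. On $\Sigma$, define
$$\Phi=W-V.$$
At each half period $M$ is a nonzero scalar, so $V$ and $W$ have the same polar part up to sign. Thus $\Phi$ has a simple pole at exactly one of the two points above each half period, and has degree four. By the Riemann–Hurwitz formula, it has twelve critical points, counted with multiplicity.

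**Lemma 5.2.** *For large $N$, the twelve critical values of $\Phi$ are distinct. For each $i$ with $\gamma_i>\gamma_0$, one of them has modulus $\asymp\varepsilon^{-\gamma_i}$. The remaining three or four are $O(\varepsilon^{-\gamma_0})$.*

*Proof.* We exhibit twelve critical points. In each case, a rescaling of $\Phi$ converges locally uniformly to a function with a nondegenerate critical point, and we apply Hurwitz's theorem.

(a) Let $1\le i\le7$, or let $i=8$ and $y_8<\frac12$. Then $s_0<|y_i|<s_*$. Let $Z_i=\Gamma_i^{\pm1}$ be the branch point of modulus $\varepsilon^{|y_i|}$. The substitution $Z=Z_i(1+u^2)$ gives a local coordinate $u$ on $\Sigma$ for $|u|<\frac12$. By Lemma 5.1,
$$Z_i\Phi/R\to-(1+u^2)^{-1}.$$
So there is a critical point near $u=0$, with value $\asymp\varepsilon^{-\gamma_i}$.

(b) Let $y_8>\frac12$, and put $Z=Z_0t$. Up to constant factors and $1+o(1)$, the product formulas give
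$$\Delta(Z)\sim t^{-6},\qquad\Delta(1/Z)\sim t^{-2},\qquad S\sim t^{-4}(t-1/t)^2.$$
Hence $r_{-Z_0}/r_{Z_0}\to1$, and $|r_{Z_0}|\asymp\varepsilon^{-\beta-y_8}$. In the coordinate $\xi'=t+1/t$, we get $V/r_{Z_0}\to4/(\xi'^2-4)$. By the equality of polar parts, $W/r_{Z_0}$ has the same limit up to sign. On one sheet, therefore,
$$\Phi/r_{Z_0}\to-8/(\xi'^2-4).$$
This gives a critical point near $\xi'=0$, with value $\asymp\varepsilon^{-\gamma_8}$.

Cases (a) and (b) account for eight critical points.

(c) Let $m<\beta$. Near $\xi=2$, the function $(\xi-2)W$ is holomorphic and $O(\varepsilon^{-m})$. By (5.1), on the sheet with the pole,
$$\Phi=-\frac{2r_1}{\xi-2}+h(\xi),\qquad h/R\to-\xi,$$
with $h$ holomorphic. Put $\xi=2+\lambda u$, where $\lambda^2=2r_1/R\to0$. Then
$$\frac{\Phi-h(2)}{R\lambda}\to-u-\frac1u.$$
This gives two distinct critical values, both equal to $-2R(1+o(1))$. In the same way, $\xi=-2$ gives two distinct values $2R(1+o(1))$. Here $\gamma_0=\beta$.

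(d) Let $m>\beta$. Then $y_1<0$, $s_0<m$, and $r_{\pm1}=-\frac12\Gamma_1(1+o(1))$. For $\xi=O(\varepsilon^{-s_0})$ we have
$$W=\pm\frac{2\Gamma_1(1+o(1))}{\xi^2-4}.$$
We work on the sheet with the sign $+$ and use (5.1). For bounded $\xi$,
$$\Phi/\Gamma_1\to4/(\xi^2-4),$$
which gives a critical value $\asymp\varepsilon^{-\gamma_9}$. For $\xi=\lambda u$, where $\lambda^3=\Gamma_1/R$ and so $|\lambda|\asymp\varepsilon^{-s_0}$,
$$\Phi/(R\lambda)\to4u^{-2}-u.$$
This gives three distinct critical values $\asymp\varepsilon^{-\gamma_0}$.

Each of (c) and (d) supplies four more critical points. The levels above $\gamma_0$ are distinct, so all twelve values are distinct. ∎

**Proposition 5.3.** *For large $N$, the function $I_N$ has exactly twelve critical points on $X_c\setminus D$. They are nondegenerate, and their values are the critical values of $\Phi$.*

*Proof.* Fix a value $I$ of $I_N$, and let $\mu$ be an eigenvalue of $M(z)$. By (4.1), the quantity $\nu=(2\mu-\operatorname{tr}M)/S$ satisfies
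$$\nu^2=(I+V)^2-W^2.$$
Let $\Sigma_I$ be the quotient of this curve by the maps
$$(z,\nu)\mapsto(Qz,\nu),\quad(pz,\nu),\quad(1/z,-\nu).$$

If $\zeta$ is a coordinate on the projective line above, then $\Sigma_I$ is given by
$$Y^2=\big((I+V)^2-W^2\big)\,(Z\,d\zeta/dZ)^2.$$
The right side is a quartic in $\zeta$, whose divisor is the image of the divisor $\Phi^{-1}(I)$. Distinct points of $\Phi^{-1}(I)$ have distinct images. By Lemma 5.2, $\Sigma_I$ is therefore nodal at the twelve critical values of $\Phi$, and smooth of genus one at all other finite values.

Next, we show that the fibre $F=I_N^{-1}(I)$ is isogenous to $\Sigma_I$ for all but finitely many $I$. Assume both curves are smooth. The kernel of $M(z)-\mu$ is a reflexive sheaf of rank one on the product of $F$ with the normalised curve $\{(z,\nu)\}$. It is thus a line bundle, and defines a holomorphic map from that curve to ${\rm Pic}(F)$. The maps $A(z)$ and $g(z)$, and the relation $M(1/z)=\operatorname{adj}M(z)$, identify the eigenlines at equivalent points. So we obtain a holomorphic map $\Sigma_I\to{\rm Pic}(F)$.

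We evaluate this map at $z=C_j$, $\mu=0$, for $j=2,3$. Except for one value of $I$, the matrix $M(C_j)$ has nonzero trace. Its kernel is then that of $B(C_j)$, and so that of the row $(a(C_j),b(C_j))$. The entries of this row generate the ideal of $\mathcal E_j$. Hence the kernel is $\det\mathcal V_z\otimes\mathcal O(\mathcal E_j)$ restricted to $F$.

The two values of the map thus differ by $\mathcal O(\alpha)|_F$, where $\alpha=\mathcal E_2-\mathcal E_3$. No root is effective, so Riemann–Roch and Serre duality give
$$H^0(X_c,\mathcal O(\alpha))=0,\qquad H^1(X_c,\mathcal O(\alpha-N\delta))=0.$$
It follows that $\mathcal O(\alpha)|_F$ has no section. The map is therefore nonconstant, and the two curves are isogenous.

Some degree of cyclic isogeny occurs for infinitely many $I$. So the rational functions $j(F)$ and $j(\Sigma_I)$ of $I$ satisfy a modular equation identically. A modular polynomial is monic in each variable up to sign, so the two functions have the same poles. Hence $F$ is singular at each of the twelve critical values of $\Phi$.

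The Euler number of $X_c$ is $12$. The fibre $ND$ contributes $0$, and every other singular fibre contributes at least $1$. So these twelve are the only singular fibres off $D$, and each has a single node. ∎

## 6. Special solutions of elliptic Painlevé equations

In this section, $q$ is real and irrational. Choose rationals $q_N\to q$ with odd denominators $N$. Let $\mathcal C$ be the set of admissible $c$ with $y\in\overline{\mathcal A}$ and $0<y_8<1$. On the surfaces with step $q_N$, put
$$G_N=\frac{\log|I_N|}{N\log|p|^{-1}},$$
with $G_N=+\infty$ on $D$. Limits of points are taken in the holomorphic family of surfaces over $(c,q)$.

**Proposition 6.1.** *There is a continuous function $G$ on the family $\{X_c\}_{c\in\mathcal C}$, with values in $[\gamma_0,+\infty]$, that has the following properties.*

1. *If $x_N\to x$, then $\max(G_N(x_N),\gamma_0)\to G(x)$.*
2. *$G=+\infty$ exactly on $D$.*
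3. *On $\{\gamma_0<G<\infty\}$, the function $G$ is pluriharmonic over every complex submanifold contained in $\mathcal C$.*
4. *$G\circ T_v=G$ for all $v\in E_8$, whenever $c$ is regular.*

*Proof.* Fix $c$ and $\gamma>\gamma_0$. Choose $s\in(s_0,s_*)$ with $\beta+s<\gamma$. These inequalities persist near $c$. For the step $q_N$, the exponent $L_s(A)$ is the mean over $|Z|=\varepsilon^s$ of the logarithm of the spectral radius of $M$, divided by $\log\varepsilon^{-1}$.

By (4.1) and Lemma 5.1, this spectral radius is $\asymp\varepsilon^{-2s}|I_N|$ if $|I_N|\ge\varepsilon^{-\gamma}$. Otherwise it is $O(\varepsilon^{-2s-\gamma})$. Hence, uniformly in $x$,
$$\max(G_N,\gamma)=\max\big(L_s(A)-2s,\ \gamma\big)+O(1/N).$$
Moreover,
$$L_s(A)=L_s(\tilde A)-\frac{\log|s_D|}{\log|p|^{-1}}.$$
By the continuity theorem and Lemma 3.2, $\max(G_N,\gamma)$ converges in the sense of (1) to a continuous function that is infinite exactly on $D$. Letting $\gamma$ decrease to $\gamma_0$ gives a continuous $G$ with properties (1) and (2).

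Near a point with $\gamma_0<G<\infty$, property (1) shows that $I_N$ has no zeros for large $N$. So the $G_N$ are pluriharmonic there and converge locally uniformly. This proves (3).

For (4), first let $y$ be generic. By (S3), for the step $q_N$ we have
$$I_N\circ T_v=u_NI_N+u_N'$$
with constants $u_N,u_N'$. This affine map takes the twelve critical values at $c$ to those at $c+q_Nv$. Lemma 5.2 describes both sets with the same levels, and both have diameter $\asymp\varepsilon^{-\gamma_8}$. So $|u_N|\asymp1$.

At least three of the values are $O(\varepsilon^{-\gamma_0})$, while no two of the larger values have the same order of magnitude. This forces $u_N'=O(\varepsilon^{-\gamma_0})$. Thus $\max(G_N,\gamma_0)$ is invariant up to $O(1/N)$, and (4) follows from (1). It extends to all regular $c\in\mathcal C$ by continuity. ∎

On $\{x\in X_c:\gamma_0<G<\infty\}$, the form $\partial G$ is holomorphic. We call its zeros *special points*. They are the critical points of $G$.

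**Proposition 6.2.** *Let $c\in\mathcal C$ be regular. Then the special points are isolated. For each $\gamma>\gamma_0$, the number of special points with $G=\gamma$, counted with multiplicity, equals the number of $i\in\{1,\dots,9\}$ with $\gamma_i=\gamma$.*

*Proof.* The function $G$ is constant on each irreducible component of the zero set of $\partial G$. Its level sets are compact. So a component of positive dimension would give a compact curve in $X_c\setminus D$, contrary to (S1).

Let $y$ be generic. Near a special point, $\partial G_N\to\partial G$ uniformly. A special point of multiplicity $k$ is therefore the limit of exactly $k$ critical points of $I_N$, and the values of $G_N$ at these points tend to its level.

Conversely, suppose that $G_N$ tends to a finite $\gamma>\gamma_0$ along a sequence of critical points of $I_N$. By Proposition 6.1, every accumulation point of the sequence has $G=\gamma$. It lies off $D$, and so it is a special point. The count now follows from Lemma 5.2 and Proposition 5.3.

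For any other regular $c\in\mathcal C$, we apply the same argument to a sequence of parameters with generic $y$ tending to $c$. Here we use the continuity of $G$ and of the levels. ∎

We can now state the main result. Recall from §2 that every parameter off the walls can be moved so that $y\in\mathcal A$.

**Theorem 6.3.** *Let $q$ be real and irrational. For $1\le i\le9$, let*
$$\mathcal T_i=\{c\in\mathbb C^8:\ y\in\mathcal A,\ \gamma_i>\gamma_0\},$$
*with the levels given by (2.1). There is a holomorphic section $\sigma_i(c)\in X_c\setminus D$ over $\mathcal T_i$ such that*
$$T_v\,\sigma_i(c)=\sigma_i(c+qv)\quad(v\in E_8),\qquad \sigma_i(c+v)=\sigma_i(c)\quad(v\in D_8).$$
*The points $\sigma_i(c)$ satisfy $G(\sigma_i(c))=\gamma_i$, and they are all the special points of $X_c$.*

*In particular, for every $v$, the sequences $x_n=\sigma_i(c+nqv)$ are distinct quasi-periodic solutions of the elliptic Painlevé equation $T_v$. There are nine of them if $y_1<-\beta$, seven if $y_1=0$, and eight otherwise.*

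*Proof.* For $y\in\mathcal A$, the parameter $c$ is regular and the levels above $\gamma_0$ are distinct. By Proposition 6.2, each such level $\gamma_i$ carries exactly one special point $\sigma_i(c)$. It is nondegenerate, and there are no other special points.

The function $G$ is pluriharmonic in $(x,c)$. So $\sigma_i$ is holomorphic, by the implicit function theorem.

The map $T_v$ preserves $G$, and the shift $c\mapsto c+qv$ does not change $y$. Hence $T_v$ takes $\sigma_i(c)$ to the special point of $X_{c+qv}$ at the same level. Finally, a shift by $v\in D_8$ changes neither the $C_i$ nor $\kappa$, so it does not change $X_c$ or $G$.

Since $2v\in D_8$, the function $t\mapsto\sigma_i(c+tv)$ is holomorphic and $2$-periodic near the real axis. The solution $x_n$ is its value at $t=nq$. ∎

We now allow the parameters to lie on walls, as they do for the RCG equation. Fix $v\neq0$ and $c$, and consider the parameters $c+tv$, $t\in\mathbb C$. The values of $t$ for which $c+tv$ lies on a wall with $\alpha\cdot v\ne0$ form a locally finite family of horizontal lines. We call these the *singular lines*.

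Suppose that $\chi_\alpha(c)\in\Lambda+\mathbb Zq$ for some root $\alpha\perp v$. Then the surfaces between the singular lines contain nodal curves preserved by $T_v$, and these carry the Riccati solutions [11]. The next theorem covers every other case.

**Theorem 6.4.** *Let $q$ be real and irrational. Assume that $\chi_\alpha(c)\notin\Lambda+\mathbb Zq$ for all roots $\alpha\perp v$. Let $\mathcal S$ be the open strip between two consecutive singular lines. Then there are disjoint holomorphic sections*
$$S_1(t),\dots,S_k(t)\in X_{c+tv}\setminus D\qquad(t\in\mathcal S,\quad1\le k\le9),$$
*with a common integer period, and a permutation $\pi$, such that*
$$T_vS_j(t)=S_{\pi(j)}(t+q).$$
*Thus $x_n=S_{\pi^n(j)}(t+nq)$ is a quasi-periodic solution of $T_v$.*

*Proof.* The parameter $c+tv$ is regular for all $t\in\mathcal S$. After the reduction of §2, its point $y(t)$ stays in one open face of $\overline{\mathcal A}$, and this face has positive dimension. So $c+tv\in\mathcal C$ and $\gamma_8>\gamma_0$.

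By (2.1), each equality $\gamma_i=\gamma_8$ holds on a closed face of $\overline{\mathcal A}$. The number of indices $i$ that satisfy it is therefore constant on $\mathcal S$.

Let $\mathcal Z$ be the set of pairs $(t,x)$ such that $x\in X_{c+tv}$ is a special point of level $\gamma_8$. By Propositions 6.1 and 6.2, $\mathcal Z$ is a nonempty analytic curve. It is finite over $\mathcal S$, with at most nine sheets.

The values of $t$ over which sheets meet form a closed discrete subset of $\mathcal S$. This subset is invariant under $t\mapsto t+2$ by periodicity, and under $t\mapsto t+q$ by Proposition 6.1(4). Since $2\mathbb Z+q\mathbb Z$ is dense in $\mathbb R$, the subset is empty.

So $\mathcal Z$ is an unbranched covering of the simply connected strip $\mathcal S$, and splits into graphs $S_1,\dots,S_k$. These are permuted by $T_v$ and by $t\mapsto t+2$. The second permutation has finite order, which gives the common period. ∎

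The square of the RCG map is a translation with $|v|^2=4$ [7], so Theorem 6.4 applies to it whenever its step is real and irrational.

**Remark 6.5.** The solutions of Theorem 6.3 lie neither on $D$ nor on a nodal curve. They are obtained as limits, and we do not give closed formulas for them. Our argument does not treat non-real steps, and it does not decide whether the three or four nodes at level $\gamma_0$ converge.
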